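# Optimal Lattice-Based Quantum Advantage from One Stored Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

In a two-round proof of quantumness, the prover keeps a quantum state while waiting for the verifier's second message. Known lattice-based protocols that store one qubit reproduce the CHSH game: an honest prover passes with probability about $0.854$, and a classical prover with probability at most about $0.75$. We improve these values to $1-o(1)$ and $2/3+o(1)$, assuming only the polynomial hardness of LWE with modulus-to-noise ratio $n^{1+\gamma}$. With any constant number $k$ of stored qubits, the soundness error becomes $2/(2^k+1)+o(1)$. A matching attack shows that this is optimal against provers with classical memory. The same technique gives one-round remote state preparation that is both blind and verifiable.

## 1 Introduction

A proof of quantumness is a classical conversation in which an efficient quantum prover convinces a verifier more often than any efficient classical prover can. Brakerski et al. [BCMVV18] built one from learning with errors (LWE). It has two rounds, that is, four messages, and the prover stores a large entangled state between the rounds.

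Later work reduced the stored state to one qubit. Alnawakhtha, Mantri, Miller and Wang [AMMW24] did so in two rounds, with one superposition evaluation of an LWE function and a modulus slightly above $n^2\sigma$. Here $n$ is the dimension and $\sigma$ is the noise width. Their completeness tends to $\cos^2(\pi/8)$ and their soundness error is $3/4$.

These numbers come from the CHSH game that the protocol simulates. In this paper we ask what numbers one stored qubit actually allows, and we answer the question up to vanishing terms.

### 1.1 Our Contribution

**Proof of Quantumness.** Call a prover *memory-classical* if it runs in quantum polynomial time but keeps only a classical string between the two rounds. Every efficient classical prover is memory-classical.

**Theorem 1.1 (Informal).** *Fix $k\ge1$ and $\gamma\in(0,1]$. Let $q$ be a power of two with $n^{1+\gamma}\sigma\le q\le\mathrm{poly}(n)$, and suppose that $\mathrm{LWE}_{n,q,G(\sigma)}$ is hard. There is a two-round protocol with a classical verifier such that:*

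- *an honest prover who stores $k$ qubits is accepted with probability $1-o(1)$;*
- *every memory-classical prover is accepted with probability at most $\frac{2}{2^k+1}+o(1)$.*

*Conversely, in any two-round protocol with $k$ stored qubits and completeness $c$, some memory-classical prover is accepted with probability at least $\frac{2c}{2^k+1}$.*

We call this protocol $\mathbf Q$. We also give a variant $\mathbf Q'$ whose second round, as in [AMMW24], is one single-qubit measurement. The table omits $o(1)$ terms.

| Protocol | Stored qubits | Completeness | Soundness error | $q/\sigma$ | LWE evaluations |
|---|---|---|---|---|---|
| [AMMW24] | 1 | $0.854$ | $3/4$ | $n^{2+\gamma}$ | 1 |
| $\mathbf Q'$ | 1 | $1$ | $3/4$ | $n^{1+\gamma}$ | 1 |
| $\mathbf Q$ | 1 | $1$ | $2/3$ | $n^{1+\gamma}$ | 2 |
| $\mathbf Q$ | $k$ | $1$ | $2/(2^k+1)$ | $n^{1+\gamma}$ | 2 |

For one qubit, the gap grows from about $0.104$ to the optimal $1/3$. The improvement is asymptotic. Each evaluation uses $o(n)$ auxiliary qubits and a superposition with more branches than a claw, and our $o(1)$ terms decay slowly. We do not claim a cheaper experiment at present sizes.

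**Remote State Preparation.** The one-round protocol of [AMMW24] prepares a state in the $XY$-plane and is blind. Ours covers all states and adds a guarantee against malicious servers.

**Theorem 1.2 (Informal).** *Under the same assumption, a classical client can use one round to prepare any chosen $k$-qubit pure state on a server, up to error $o(1)$ and a Pauli operator that the client learns. The server learns nothing about the chosen state. Moreover, for any efficient server that outputs a constant number of bits, those bits and the client's output are distributed, up to $o(1)$, as if the server had handed a quantum state to a trusted measuring device.*

### 1.2 Related Works

**Proof of quantumness.** The protocols of [KCVY22, KLVY23, AMMW24, ABCC24] end with a CHSH-type test on one qubit. Brakerski et al. [BGKPV23] showed that $\cos^2(\pi/8)$ is the quantum optimum for a natural template of such tests. To our knowledge, no larger gap was known for two rounds and one stored qubit.

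Miller [Mil24] keeps a single claw and stores $d+1$ qubits. He obtains quantum bias $\sqrt2/2-o(1)$ and classical bias $e^{-\Omega(d)}$ for $d=O(\log n)$. His goal is tolerance of errors throughout the circuit, which we do not address. Soundness against provers with limited quantum memory is studied by Hhan et al. [HMOY25], whose two-round protocol stores polynomially many qubits.

**Hidden measurements.** The closest technical work is by Chen, Cheng and Yu [CCY26], who verify BQP non-interactively under subexponential LWE. Two ideas that we rely on appear there. One is a one-round hidden Pauli measurement whose decoded values are consistent across commuting families. The other is the use of a Bell projection onto tested auxiliary states to control negativity.

Each of their trials measures one random Pauli term and has an inverse-polynomial gap. The averages agree with a pseudo-state, which can have negative eigenvalues. An optimal single-run gap needs more. We perform all auxiliary tests in the same run as the useful measurement, and we prove consistency with a positive operator jointly with the prover's classical memory. We also give our own lattice construction, which has a nearly linear modulus-to-noise ratio.

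**Verifiable state preparation.** Bell measurements against trusted input states are due to Buscemi [Bus12], and were applied to quantum memories in [RBL18]. Barooti et al. [BGGR23] supply such inputs through verifiable remote state preparation [GV19], at the cost of further rounds.

## 2 Technical Overview

We call the verifier Alice and the prover Bob. Blindness alone lets a cheating Bob behave like a "qubit" whose $X$ and $Z$ values are both definite. Excluding such behavior is what takes us beyond CHSH.

Bob holds one data register and many auxiliary registers, prepared in public states from a fine net. Alice sends an encrypted list of commuting Pauli observables. It calls for a Bell measurement between the data and one secret auxiliary register in a state $\varphi$, and for a random Pauli measurement on each other auxiliary register. She aborts unless the auxiliary statistics are right.

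Alice has a separate decoding key for each observable. LWE lets us change the encrypted list while retaining the keys for the observables that the two lists share. We expand the probability of a Bell outcome into correlators $P\otimes P$. For each correlator, we switch to a list that measures $P$ on the two registers separately.

After the switch, the secret register is simply a random member of a tested group. Its value can therefore be replaced by the group's average, which Alice has checked. It follows that the probability of each Bell outcome is linear in $\varphi$. Since probabilities are nonnegative and $\varphi$ ranges over a net, the operator in this linear formula is almost positive semidefinite.

In the proof of quantumness, Alice applies this measurement to the two halves of a maximally entangled state, one half per round. With classical memory, Bob's two registers behave like a separable state. They then agree with probability at most $2/(2^k+1)$.

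## 3 Preliminaries

The security parameter is $n$. We fix $k$ and put $D=2^k$. Constants in $O(\cdot)$ depend only on $k$ and $\gamma$, and bounds hold for sufficiently large $n$. *Efficient* means non-uniform quantum polynomial time. Real numbers are handled to $n$ bits of precision, which changes probabilities negligibly. We identify a pure state with its projector.

### 3.1 Pauli Operators

For $u=(a_1,b_1,\dots,a_k,b_k)\in\mathbb Z^{2k}$, define
$$P_u=\bigotimes_{s=1}^k i^{a_sb_s}X^{a_s}Z^{b_s},\qquad \omega(u,u')=\sum_{s=1}^k(a_sb'_s-a'_sb_s).$$
The operator $P_u$ is a Hermitian unitary that depends only on $u\bmod4$. It satisfies $P_{-u}=P_u$ and $P_uP_v=i^{-\omega(u,v)}P_{u+v}$.

Let $e_1,\dots,e_{2k}$ be the standard basis, and let $\Gamma=\{0,\pm1\}^{2k}\setminus\{0\}$. Write $|\eta|$ for the number of nonzero entries of $\eta$. For $\chi\in\{\pm1\}^{2k}$, put $\chi^u=\prod_t\chi_t^{u_t}$. Let $U_\chi$ be the Pauli operator with $U_\chi P_uU_\chi=\chi^uP_u$, and write $\varphi_\chi=U_\chi\varphi U_\chi$.

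Stabilizer states form a 2-design (see [KG15]). Thus, for a uniformly random stabilizer state $\varphi$ and any matrix $\rho$,
$$D\,\mathrm E_\varphi[\operatorname{Tr}(\rho\varphi)\,\varphi]=\frac{\operatorname{Tr}(\rho)I+\rho}{D+1}.\tag{1}$$

### 3.2 Learning With Errors

Let $G(\sigma)$ be the distribution on $\mathbb Z$ with weights proportional to $e^{-x^2/2\sigma^2}$. It has mean $0$ and variance at most $\sigma^2$ [CKS20].

We assume throughout that $\mathrm{LWE}_{n,q,G(\sigma)}$ is hard. That is, for every polynomial $m$, no efficient algorithm distinguishes $(A,As+e)$ from $(A,v)$ with non-negligible advantage. Here $A\in\mathbb Z_q^{m\times n}$, $s\in\mathbb Z_q^n$ and $v\in\mathbb Z_q^m$ are uniform, and $e\leftarrow G(\sigma)^m$.

### 3.3 Parameters and Assumptions

Let $\sigma\ge1$, and let $q$ be as in Theorem 1.1. Put $\varepsilon=n^{-\gamma/(80D+40)}$.

Let $\mathcal N$ be the set of pure states spanned by nonzero vectors in $\mathbb Z[i]^D$ whose real and imaginary parts have absolute value at most $\lceil D/\varepsilon\rceil$. Every pure state is within $\varepsilon$ of $\mathcal N$ in trace norm. The set contains the stabilizer states and is closed under Pauli conjugation and transposition. Its size is $\nu=O(\varepsilon^{-2D})$. Set
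$$\delta=\varepsilon/\nu,\quad \ell=\lceil\delta^{-3}\rceil,\quad K=\nu\ell,\quad N=2k(K+1),\quad m=2(n+N)\log_2 q,\quad \tau=\lceil\sqrt{q\sigma}\rceil.$$
Since $K^3/(\delta\varepsilon)=O(\varepsilon^{-26D-11})$, we have
$$K^3n^{-\gamma/3}=O(\delta\varepsilon).\tag{2}$$
In particular, $N=o(n)$.

### 3.4 An Encryption Algorithm with Restricted Keys

We use $K+1$ registers of $k$ qubits, numbered $0,\dots,K$. Write $c\in\mathbb Z^N$ as $(c_0,\dots,c_K)$ with $c_j\in\mathbb Z^{2k}$. Let $u^{(j)}$ be the vector equal to $u$ in block $j$ and zero elsewhere. Define
$$W_c=\overline{P_{c_0}}\otimes P_{c_1}\otimes\dots\otimes P_{c_K},\qquad \Omega(c',c)=\sum_{j\ge1}\omega(c'_j,c_j)-\omega(c'_0,c_0).$$
Then $W_{c'}W_c=i^{-\Omega(c',c)}W_{c'+c}$.

We identify an $N\times N$ integer matrix $M$ with the form $M(c',c)=c'^{\top}Mc$. For each $\eta\in\Gamma$, fix $\eta^*\in\{\pm e_1,\dots,\pm e_{2k}\}$ with $\omega(\eta,\eta^*)=1$. Put $\alpha_\eta(u)=\omega(u,\eta^*)$ and $\beta_\eta(u)=\omega(\eta,u)$. For $j,h\ge1$, define
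$$M_{j,\eta}(c',c)=\alpha_\eta(c'_j)\beta_\eta(c_j),\qquad M_{0,\eta}(c',c)=-\alpha_\eta(c'_0)\beta_\eta(c_0),\qquad M_h(c',c)=\omega(c'_h,c_h-c_0).$$
The form $M_{j,\eta}$ will encode a measurement of $P_\eta$ on register $j$. The form $M_h$ will encode a Bell measurement on registers $0$ and $h$.

Let $\mu_{\eta,t}(u)=\alpha_\eta(u)\beta_\eta(e_t)-\omega(u,e_t)$. Direct expansion gives
$$(M_{0,\eta}+M_{h,\eta}-M_h)(c',c)=\alpha_\eta(c'_h-c'_0)\,\beta_\eta(c_0)+\sum_{t=1}^{2k}\mu_{\eta,t}(c'_h)\,(c_h-c_0)_t.\tag{3}$$
Every linear factor on the right vanishes at $\eta^{(0)}+\eta^{(h)}$ and on vectors supported outside blocks $0$ and $h$.

Let $\mathcal F\subset\mathbb Z^N$ consist of the coefficient vectors of all these factors, over all $h$ and $\eta$, together with the standard basis of $\mathbb Z^N$. It has $O(K)$ elements, each with $O(1)$ nonzero entries of size $O(1)$.

The following algorithm is a form of dual-Regev encryption [GPV08], with keys in the style of [ALS16].

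> **Algorithm $\mathrm{Gen}(M)$.** Sample $A\leftarrow\mathbb Z_q^{m\times n}$ and $S\leftarrow\mathbb Z_q^{n\times N}$. For each $a\in\mathcal F$, sample $\mathbf e_a\leftarrow G(\sigma)^m$ and $r_a\leftarrow\{0,1\}^m$. Put
> $$E=\sum_{a}\mathbf e_aa^\top,\quad R=\sum_a a\,r_a^\top,\quad V=AS+E,\quad B=\begin{pmatrix}A&V\\ RA&RV+\frac q4M\end{pmatrix}.$$
> The matrix $B$ is public. The *key* for $\xi\in\mathbb Z^N$ is the pair $s_\xi=(-S\xi,\xi)$, $t_\xi=(-R^\top\xi,\xi)$.

Modulo $q$, we have
$$Bs_\xi=\bigl(E\xi,\ RE\xi+\tfrac q4M\xi\bigr),\qquad t_\xi^\top B=\bigl(0,\ \tfrac q4\xi^\top M\bigr).\tag{4}$$

**Lemma 3.1.** *Let $a,b\in\mathcal F$ and $x\in\mathbb Z$. The outputs of $\mathrm{Gen}(M)$ and $\mathrm{Gen}(M+x\,ab^\top)$ are computationally indistinguishable, even given the keys for polynomially many $\xi$ with $a\cdot\xi=b\cdot\xi=0$.*

*Proof.* Write $S=S_0+sb^\top$ with $S_0$ and $s$ independent and uniform. Write $E=E_0+\mathbf e_bb^\top$ and $R=R_0+ar^\top$, where $r=r_a$. The given keys depend only on $S_0$ and $R_0$.

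With $V_0=AS_0+E_0$, we have $V=V_0+(As+\mathbf e_b)b^\top$. By LWE, we may replace $As+\mathbf e_b$ by a uniform vector $v$. The lower blocks of $B$ become
$$R_0A+a(r^\top A),\qquad R_0V+a(r^\top V_0)+(r\cdot v)\,ab^\top+\tfrac q4M.$$

Fix $A,S_0,E_0,R_0$. The pair $L=(r^\top A,r^\top V_0)$ takes at most $q^{n+N}$ values, and $v$ is independent of $(r,L)$. The maps $r\mapsto r\cdot v$ form a universal hash family on $\{0,1\}^m$, because a difference of distinct binary vectors has an entry $\pm1$.

By the leftover hash lemma with side information [DORS08], $(v,L,r\cdot v)$ is within $\frac12(q^{n+N+1}2^{-m})^{1/2}$ of $(v,L,\text{uniform})$. This distance is negligible. We may therefore add $xq/4$ to $r\cdot v$, which turns $M$ into $M+x\,ab^\top$. Undoing the LWE step finishes the proof. ∎

## 4 Hidden Bell Measurements

Partition $\{1,\dots,K\}$ into public blocks $J_\psi$ of size $\ell$, one for each $\psi\in\mathcal N$. Let $f$ be the amplitude function on $\mathbb Z_q^{m+N}$ from Lemma A.1.

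> **Protocol $\mathbf T$.** Alice's input is $\varphi\in\mathcal N$. Bob's input is register $0$.
>
> 1. Alice samples $h\leftarrow J_\varphi$, and $\eta_j\leftarrow\Gamma$ for each $j\notin\{0,h\}$. She runs $\mathrm{Gen}(M)$ with $M=M_h+\sum_{j\notin\{0,h\}}M_{j,\eta_j}$ and sends $B$.
>
> 2. For each $\psi$, Bob prepares the registers in $J_\psi$ in state $\psi$. He applies the isometry
> $$\mathcal W=q^{-(n+N)/2}\sum_{z=(x,c)\in\mathbb Z_q^{n}\times\mathbb Z_q^N}\ \sum_g f(g)\,|z\rangle|Bz+g\rangle\otimes W_c.$$
> He measures the second new register and obtains $y$. He measures the first in the Fourier basis $|\hat w\rangle\propto\sum_ze^{-2\pi i\,w\cdot z/q}|z\rangle$ and obtains $w$. He sends $(y,w)$ and discards registers $0,\dots,K$.
>
> 3. Define $\theta(\xi)=\frac{2\pi}q(w\cdot s_\xi-t_\xi\cdot y)\bmod 2\pi$. For all $\psi\in\mathcal N$ and $\eta\in\Gamma$, Alice computes
> $$\hat m(\psi,\eta)=\frac{|\Gamma|}{\ell}\sum_{j\in J_\psi\setminus\{h\},\ \eta_j=\eta}e^{i\theta(\eta^{(j)})},\qquad \Delta=\max_{\psi,\eta}\bigl|\hat m(\psi,\eta)-\operatorname{Tr}(P_\eta\psi)\bigr|.$$
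> She continues with probability $\Lambda=\min\{1,\max\{0,2-\Delta/\delta\}\}$, and otherwise aborts.
>
> 4. Let $\zeta_t=e_t^{(0)}+e_t^{(h)}$. Alice outputs $\chi\in\{\pm1\}^{2k}$, whose entries are sampled independently with $\Pr[\chi_t=\pm1]=(1\pm\cos\theta(\zeta_t))/2$.

A malformed reply is read as zero. For every reply, honest or not, $\theta(\xi)$ is additive in $\xi$.

### 4.1 Completeness

**Proposition 4.1.** *Let Bob be honest, with register $0$ possibly entangled with a reference system. The joint state of Alice's output and the reference is within trace distance $O(\varepsilon)$ of the state obtained by applying the POVM $\{\varphi_\chi^\top/D\}_\chi$ to register $0$.*

*Proof.* Call the vectors $\zeta_t$ and $\eta_j^{(j)}$, for $j\notin\{0,h\}$, the *measured vectors*. Each measured $\xi$ satisfies $M(\cdot,\xi)=0$ and $M(\xi,\cdot)=\Omega(\xi,\cdot)$. In particular, the observables $W_\xi$ commute.

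*Each phase measures its observable.* Let $Z_\xi$ be the unitary that is diagonal in Bob's measurement basis with eigenvalue $e^{i\theta(\xi)}$. It shifts $z$ by $s_\xi$ and multiplies $|y\rangle$ by $e^{-2\pi i\,t_\xi\cdot y/q}$.

In $Z_\xi\mathcal W$, substitute $z\mapsto z-s_\xi$ and $g\mapsto g+Bs_\xi$. By (4), $e^{-2\pi i\,t_\xi\cdot Bz/q}=i^{-\Omega(\xi,c)}$. Also $W_{c-\xi}=i^{\Omega(\xi,c)}W_cW_\xi$. These phases cancel, so
$$Z_\xi\mathcal W=q^{-(n+N)/2}\sum_{z,g}f(g+Bs_\xi)\,e^{-2\pi i\,t_\xi\cdot g/q}\,|z\rangle|Bz+g\rangle\otimes W_cW_\xi.$$
Lemma A.1 and (4) now give
$$\|Z_\xi\mathcal W-\mathcal WW_\xi\|\le\kappa_\xi:=\frac{3\|(E\xi,RE\xi)\|}{\tau}+\frac{2\pi\tau\|t_\xi\|}{q}.$$

The entries of $R$ are $O(K)$. The entries of $E\xi$ are independent of each other and of $R$, with mean zero and variance $O(K\sigma^2)$. Hence $\mathrm E\|(E\xi,RE\xi)\|^2=O(mK^4\sigma^2)$ and $\|t_\xi\|^2=O(mK^2)$. It follows that
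$$\mathrm E\,\kappa_\xi=O\bigl(K^2\sqrt{m\sigma/q}\bigr)=O(K^2n^{-\gamma/3}).$$
Let $\kappa$ be the sum of $\kappa_\xi$ over the measured vectors. By (2), $\mathrm E\,\kappa=O(\delta\varepsilon)$.

*Rounding to signs.* Let $o_\xi$ be the sign nearest to $e^{i\theta(\xi)}$, and let $O_\xi$ be the corresponding observable. If $v$ is a unit $\pm1$ eigenvector of $W_\xi$, then
$$\|(Z_\xi-O_\xi)\mathcal Wv\|\le\|(Z_\xi\mp1)\mathcal Wv\|\le\kappa_\xi.$$
Splitting a general vector into the two eigenspaces gives $\|(Z_\xi-O_\xi)\mathcal W\|\le2\kappa_\xi$. Therefore $\|O_\xi\mathcal W-\mathcal WW_\xi\|\le3\kappa_\xi$.

Move the measurements of the commuting $O_\xi$ through $\mathcal W$ one at a time. The signs $o_\xi$, jointly with the reference, are then within $O(\kappa)$ of the result of measuring the $W_\xi$ on the input.

We also have $\mathrm E|e^{i\theta(\xi)}-o_\xi|\le2\kappa_\xi$. By Markov's inequality, except with overall probability $O(\mathrm E\,\kappa/\delta)=O(\varepsilon)$, every phase is within $\delta/(2|\Gamma|)$ of its sign and $\chi_t=o_{\zeta_t}$ for all $t$.

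*The ideal measurement.* The joint eigenvectors of the $W_{\zeta_t}$ on registers $0,h$ are $(I\otimes U_\chi)|\Phi\rangle$, where $|\Phi\rangle=D^{-1/2}\sum_x|x,x\rangle$. With register $h$ in state $\varphi$, this measurement induces the stated POVM on register $0$.

With ideal signs in place of phases, $\hat m(\psi,\eta)$ has mean within $1/\ell$ of $\operatorname{Tr}(P_\eta\psi)$ and variance at most $|\Gamma|/\ell$. By Chebyshev's inequality, all these statistics are within $\delta/2$ of their targets, except with probability $O(\nu/(\ell\delta^2))=O(\varepsilon)$. Restoring the phases changes each by at most $\delta/2$. Then $\Delta\le\delta$, and Alice does not abort. ∎

### 4.2 Soundness

**Theorem 4.2.** *Let Bob be an efficient algorithm that maps $B$ to a reply $(y,w)$ and a classical string $p$. There is a real-linear functional $\mathcal L$, independent of $\varphi$ and defined on functions $F$ from strings to Hermitian $D\times D$ matrices, with the following properties.*

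*(a) $0\le\mathcal L(I)\le1$, and $|\mathcal L(F)|=O(\max_p\|F(p)\|)$.*

*(b) For every $\varphi\in\mathcal N$, every $\chi$, and every efficiently computable $g$ with values in $[0,1]$,*
$$\mathrm E\bigl[g(p)\,\mathbf 1(\text{Alice outputs }\chi)\bigr]=\tfrac1D\mathcal L(g\,\varphi_\chi)\pm O(\delta).$$

*(c) If $a\le1$ and $F$ is efficiently computable with $0\preceq F(p)\preceq aI$ for all $p$, then $-O(\varepsilon)\le\mathcal L(F)\le a+O(\varepsilon)$.*

The bounds are uniform over $\varphi$, $\chi$ and any polynomial-length classical input of Bob, since the worst choice can be taken as advice.

*Proof.* For $\eta\in\Gamma$, define Experiment $\mathbf H_\eta$ as follows.

1. Set $\eta_0=\eta$ and sample $\eta_1,\dots,\eta_K\leftarrow\Gamma$.
2. Run $\mathrm{Gen}\bigl(\sum_{j=0}^KM_{j,\eta_j}\bigr)$, and run Bob on $B$.
3. Compute the quantities of step 3 of Protocol $\mathbf T$ with no index omitted. Call them $\hat m^*$ and $\Lambda^*$.

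Fix any $\eta_\circ\in\Gamma$ and put $\mathbf H_0=\mathbf H_{\eta_\circ}$. None of these experiments involves $\varphi$. Define
$$\mathcal L(F)=\frac1D\sum_{\eta\in\Gamma\cup\{0\}}2^{-|\eta|}\ \mathrm E_{\mathbf H_\eta}\bigl[\Lambda^*\cos\theta(\eta^{(0)})\operatorname{Tr}(P_\eta F(p))\bigr].\tag{5}$$
Part (a) follows because $\operatorname{Tr}P_\eta=0$ for $\eta\in\Gamma$.

For (b), additivity of $\theta$ gives
$$\prod_t\frac{1+\chi_t\cos\theta(\zeta_t)}2=\frac1{D^2}\sum_{\eta\in\Gamma\cup\{0\}}2^{-|\eta|}\chi^\eta\,e^{i\theta(\eta^{(0)}+\eta^{(h)})}.\tag{6}$$
We claim that for each $\eta$ in this sum,
$$\mathrm E_{\mathbf T}\bigl[g\,\Lambda\,e^{i\theta(\eta^{(0)}+\eta^{(h)})}\bigr]=\operatorname{Tr}(P_\eta\varphi)\ \mathrm E_{\mathbf H_\eta}\bigl[g\,\Lambda^*e^{i\theta(\eta^{(0)})}\bigr]\pm O(\delta).\tag{7}$$
To deduce (b), multiply (6) by $g\Lambda$ and take expectations. Then apply (7), use $\chi^\eta\operatorname{Tr}(P_\eta\varphi)=\operatorname{Tr}(P_\eta\varphi_\chi)$, and take real parts.

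To prove (7), let $\eta'=\eta$ if $\eta\ne0$, and $\eta'=\eta_\circ$ otherwise. Fix $h$ and the $\eta_j$. The variable on the left of (7) is computable from Bob's output and the keys for $\eta^{(0)}+\eta^{(h)}$ and $\eta_j^{(j)}$, $j\notin\{0,h\}$. All linear factors in (3), taken for $\eta'$, vanish on these vectors.

Hence $2k+1$ applications of Lemma 3.1 replace $M_h$ by $M_{0,\eta'}+M_{h,\eta'}$ at negligible cost. The resulting experiment is $\mathbf H_\eta$ conditioned on $\eta_h=\eta'$, an event of probability $1/|\Gamma|$. Averaging over $h\in J_\varphi$, the left side of (7) is negligibly far from
$$\mathrm E_{\mathbf H_\eta}\Bigl[g\,e^{i\theta(\eta^{(0)})}\cdot\frac{|\Gamma|}\ell\sum_{h\in J_\varphi,\ \eta_h=\eta'}\Lambda_h\,e^{i\theta(\eta^{(h)})}\Bigr],\tag{8}$$
where $\Lambda_h$ is the continuation probability computed with index $h$ omitted.

Omitting one index changes $\Delta$ by at most $|\Gamma|/\ell$. Thus $|\Lambda_h-\Lambda^*|\le|\Gamma|/(\ell\delta)=O(\delta)$. The total weight $\frac{|\Gamma|}\ell\#\{h\in J_\varphi:\eta_h=\eta'\}$ has mean $1$, so replacing each $\Lambda_h$ by $\Lambda^*$ changes (8) by $O(\delta)$. Two cases remain.

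- If $\eta\ne0$, the weighted sum is now $\Lambda^*\hat m^*(\varphi,\eta)$. Whenever $\Lambda^*>0$, we have $|\hat m^*(\varphi,\eta)-\operatorname{Tr}(P_\eta\varphi)|\le2\delta$.
- If $\eta=0$, the weighted sum is $\Lambda^*$ times the total weight. That weight has mean $1$ and variance at most $|\Gamma|/\ell=O(\delta^2)$.

In both cases (7) follows.

For (c), note that the left side of (b) is nonnegative. Hence $\mathcal L(g\psi)\ge-O(\delta)$ for every $\psi\in\mathcal N$ and every efficiently computable $g$ with values in $[0,1]$.

Diagonalize $F(p)$ and round each eigenvector to $\mathcal N$. This gives
$$F=\sum_{\psi\in\mathcal N}g_\psi\,\psi+F',$$
where each $g_\psi$ is efficiently computable with values in $[0,D]$ and $\|F'(p)\|=O(\varepsilon)$. By (a),
$$\mathcal L(F)\ge-O(\nu\delta)-O(\varepsilon)=-O(\varepsilon).$$
Applying this bound to $aI-F$ gives $\mathcal L(F)\le a\mathcal L(I)+O(\varepsilon)\le a+O(\varepsilon)$. ∎

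## 5 An Optimal Proof of Quantumness

In both protocols below, an honest Bob starts with the maximally entangled state $|\Phi\rangle$. He uses one half as register $0$ in the first round and stores the other half. Alice rejects if any run of $\mathbf T$ aborts.

> **Protocol $\mathbf Q$.**
> 1. Alice samples a uniformly random $k$-qubit stabilizer state $\varphi$.
> 2. The parties run $\mathbf T$ with input $\varphi$, and Alice obtains $\chi$.
> 3. They run $\mathbf T$ with input $\varphi^\top$ and fresh randomness. Bob uses the stored half as register $0$, and Alice obtains $\chi'$.
> 4. Alice accepts if $\varphi_\chi=\varphi_{\chi'}$.

For the variant, take $k=1$. Define a distribution $\pi$ on $\mathcal N$ by rounding a Haar-random state to $\mathcal N$ and then flipping the signs of its three Bloch coordinates independently at random. The distribution $\pi$ is invariant under Pauli conjugation and under $\psi\mapsto I-\psi$. It can be coupled to the Haar measure with trace distance at most $\varepsilon$ between the two states.

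> **Protocol $\mathbf Q'$.**
> 1. Alice samples $\varphi\leftarrow\pi$. The parties run $\mathbf T$ with input $\varphi$, and Alice obtains $\chi$.
> 2. Alice sends the unordered pair $\{\varphi_\chi,I-\varphi_\chi\}$.
> 3. Bob measures his stored qubit in this basis and names the outcome. Alice accepts if he names $\varphi_\chi$.

### 5.1 Completeness

**Theorem 5.1.** *An honest Bob is accepted in $\mathbf Q$ and in $\mathbf Q'$ with probability $1-O(\varepsilon)$.*

*Proof.* By Proposition 4.1, we may replace each run of $\mathbf T$ by the ideal POVM at a cost of $O(\varepsilon)$. Outcome $\chi$ of the first run leaves the stored register in state $\varphi_\chi$. This settles $\mathbf Q'$.

In $\mathbf Q$, the second POVM is $\{\varphi_{\chi'}/D\}$, because transposition commutes with Pauli conjugation. Two Pauli conjugates of a stabilizer state are either equal or orthogonal. So every outcome that occurs has $\varphi_{\chi'}=\varphi_\chi$. ∎

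### 5.2 Soundness

**Theorem 5.2.** *A memory-classical Bob is accepted in $\mathbf Q$ with probability at most $\frac2{D+1}+O(\varepsilon)$, and in $\mathbf Q'$ with probability at most $\frac34+O(\varepsilon)$.*

*Proof.* Let $p$ be the string that Bob keeps between the rounds.

*Protocol $\mathbf Q$.* For each fixed $p$, Bob's second stage is an efficient algorithm, so Theorem 4.2 applies to it. On constant functions $F$, its functional has the form $\operatorname{Tr}(Y_pF)$ for a Hermitian matrix $Y_p$. By (a) and (c), we have $0\le\operatorname{Tr}Y_p\le1$ and $Y_p\succeq-O(\varepsilon)I$.

Formula (5) expresses $Y_p$ as the mean of a bounded random matrix that can be sampled from $p$. Since $p$ is classical, we can rerun the second stage $\mathrm{poly}(1/\varepsilon)$ times and estimate $Y_p^\top$. After removing negative eigenvalues and rescaling if needed, we get a matrix $\rho\succeq0$ with $\operatorname{Tr}\rho\le1$. It is within $O(\varepsilon)$ of $Y_p^\top$, except with probability $\varepsilon$. Append $\rho$ to $p$, and let $\mathcal L$ be the functional of this extended first stage.

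Condition on $(\varphi,\chi,p)$. By (b), the second run outputs $\chi'$ with probability $\frac1D\operatorname{Tr}(Y_p^\top\varphi_{\chi'})\pm O(\delta)$. Exactly $D$ values of $\chi'$ satisfy $\varphi_{\chi'}=\varphi_\chi$. Therefore
$$\Pr[\text{accept}]=\mathrm E_\varphi\sum_\chi\mathrm E\bigl[\operatorname{Tr}(\rho\varphi_\chi)\,\mathbf 1(\text{the first run outputs }\chi)\bigr]\pm O(\varepsilon).$$

Now apply (b) to the first run with $g=\operatorname{Tr}(\rho\varphi_\chi)$. For each of the $D^2$ values of $\chi$, the state $\varphi_\chi$ is a uniformly random stabilizer state. So the acceptance probability is $\mathcal L(F)\pm O(\varepsilon)$, where by (1)
$$F=D\,\mathrm E_\varphi[\operatorname{Tr}(\rho\varphi)\varphi]=\frac{\operatorname{Tr}(\rho)I+\rho}{D+1}\preceq\frac2{D+1}I.$$
Part (c) gives the claimed bound.

*Protocol $\mathbf Q'$.* Run Bob's second stage from $p$ once on each pair $\{\psi,I-\psi\}\subset\mathcal N$, and append the answers to $p$. Let $g_\psi=1$ if he names $\psi$, and $g_\psi=0$ otherwise. Then $g_\psi+g_{I-\psi}\le1$.

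By (b) and the symmetries of $\pi$, the acceptance probability is $\mathcal L(F)\pm O(\delta)$, where
$$F=2\,\mathrm E_{\psi\leftarrow\pi}[g_\psi\psi]=\mathrm E_{\psi\leftarrow\pi}\bigl[g_\psi\psi+g_{I-\psi}(I-\psi)\bigr].$$
For a unit vector $v$, put $x=\langle v|\psi|v\rangle$. Then $\langle v|F|v\rangle\le\mathrm E\max\{x,1-x\}$. Under the Haar measure, $x$ is uniform on $[0,1]$ and this expectation is $3/4$. Hence $0\preceq F\preceq(\frac34+\varepsilon)I$, and (c) completes the proof. ∎

### 5.3 Optimality

The matching attack is the standard measure-and-prepare strategy (compare [MP95]).

**Theorem 5.3.** *Consider any two-round protocol with a classical verifier. Suppose that an efficient prover who keeps a classical string and $k$ qubits between the rounds is accepted with probability $c$. Then some memory-classical prover is accepted with probability at least $2c/(D+1)$.*

*Proof.* The new prover follows the given one, except that he measures the stored qubits in a uniformly random stabilizer basis. He records the resulting state and prepares it again in the second round. By (1), this replaces the stored state $\rho$ by
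$$\frac{I+\rho}{D+1}\succeq\frac{2\rho}{D+1}.$$
Conditioned on all classical data of both parties after the first round, the acceptance probability is $\operatorname{Tr}(\Pi\rho)$ for some $\Pi\succeq0$. So the replacement multiplies it by at least $2/(D+1)$. ∎

Theorems 5.1–5.3 prove Theorem 1.1.

The same bound limits black-box soundness proofs against purely classical provers (see [HMOY25] for related arguments). Consider an unbounded classical prover who answers each new partial transcript with a fresh sample from the attack above, and answers repeated queries consistently. He succeeds with probability at least $2c/(D+1)$.

A quantum polynomial-time machine can simulate this prover exactly by sampling answers on demand. This remains true under rewinding, because the stored string is classical. Suppose an efficient reduction, making classical queries, breaks an assumption given any randomized prover with this success probability. Then the assumption is also broken in quantum polynomial time.

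### 5.4 Parameter Choices

Take $\sigma=n$, and let $q$ be the least power of two above $n^{1+\gamma}\sigma$. The worst-case reduction of [PRS17], with the discretization of [Pei10], bases our assumption on the quantum hardness of SIVP with approximation factor $\tilde O(n^{2+\gamma})$. The parameters of [AMMW24] give $\tilde O(n^{3+\gamma})$.

The matrix $B$ has $O(n\log n)$ rows and $(1+o(1))n$ columns, the same orders as in [AMMW24]. Since $q$ is a power of two, Bob's Fourier measurement is a sequence of adaptive single-qubit measurements in the $XY$-plane [GN96].

Suppose that the stored register undergoes the noise $\rho\mapsto v\rho+(1-v)I/D$. An honest Bob then passes $\mathbf Q$ with probability $v+(1-v)/D\pm O(\varepsilon)$. This beats the soundness bound for every constant $v>1/(D+1)$, which is exactly the range in which the noise does not break entanglement. For one qubit the threshold is $1/3$, compared with $1/\sqrt2$ for CHSH.

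## 6 Blind and Verifiable State Preparation

Let Protocol $\mathbf P$ be Protocol $\mathbf T$ with an honest Bob using half of $|\Phi\rangle$ as register $0$ and keeping the other half. Alice first rounds her desired state to some $\varphi\in\mathcal N$. The following is the formal version of Theorem 1.2.

**Theorem 6.1.** *Protocol $\mathbf P$ has the following properties.*

1. *(Completeness.) With an honest Bob, up to trace distance $O(\varepsilon)$, Alice outputs a uniform $\chi$ and Bob holds $\varphi_\chi$.*
2. *(Blindness.) Alice's messages for any two inputs are computationally indistinguishable.*
3. *(Verifiability.) Suppose that an efficient Bob also outputs a value $p$ from a set of constant size. There are matrices $\rho_p\succeq0$, independent of $\varphi$, with $\sum_p\operatorname{Tr}\rho_p\le1$ and*
$$\Pr[\text{Bob outputs }p\text{ and Alice outputs }\chi]=\tfrac1D\operatorname{Tr}(\rho_p\varphi_\chi)\pm O(\varepsilon).$$
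*Here the implied constant may depend on the size of the set.*

*Proof.* Completeness follows from Proposition 4.1.

For blindness, recall that $\mathcal F$ contains the standard basis. When no keys are given, $N^2$ applications of Lemma 3.1 change any $M$ to $0$.

For verifiability, define $Y_p$ by $\operatorname{Tr}(Y_pF)=\mathcal L(\mathbf 1_pF)$ for constant $F$, where $\mathbf 1_p$ indicates the output $p$. Theorem 4.2 gives $\sum_p\operatorname{Tr}Y_p\le1$ and $Y_p\succeq-O(\varepsilon)I$. It also gives the displayed formula with $Y_p$ in place of $\rho_p$. Remove the negative eigenvalues and rescale if needed. ∎

The formula in part 3 describes a Bob who outputs $p$ and hands the subnormalized state $\rho_p^\top$ to a trusted device that applies the POVM of Proposition 4.1. The remaining probability corresponds to an abort.

## 7 Future Directions

**Growing memory.** The net $\mathcal N$ has size exponential in $D$, which is why we keep $k$ constant. We do not know whether the exact bound $2/(2^k+1)$ can be reached for $k=\Theta(\log n)$.

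**Concrete cost.** We have not optimized the number of auxiliary registers. Our tests also assume accurate operations within each round. Combining them with the error tolerance of [Mil24] is open.

**Quantum side information.** Theorem 4.2 covers classical outputs of the server. A version for quantum outputs could give one-round state preparation for unclonable cryptography.

## References

- [ABCC24] A. S. Arora, K. Bharti, A. Cojocaru, A. Coladangelo. A computational test of quantum contextuality, and even simpler proofs of quantumness. arXiv:2405.06787.
- [ALS16] S. Agrawal, B. Libert, D. Stehlé. Fully secure functional encryption for inner products, from standard assumptions. CRYPTO 2016.
- [AMMW24] Y. Alnawakhtha, A. Mantri, C. A. Miller, D. Wang. Lattice-based quantum advantage from rotated measurements. Quantum 8, 2024. arXiv:2210.10143.
- [BCMVV18] Z. Brakerski, P. Christiano, U. Mahadev, U. Vazirani, T. Vidick. A cryptographic test of quantumness and certifiable randomness from a single quantum device. FOCS 2018.
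- [BGGR23] K. Barooti, A. Gheorghiu, G. Głuch, M.-O. Renou. Nonlocality under computational assumptions. arXiv:2303.02080.
- [BGKPV23] Z. Brakerski, A. Gheorghiu, G. D. Kahanamoku-Meyer, E. Porat, T. Vidick. Simple tests of quantumness also certify qubits. arXiv:2303.01293.
- [Bus12] F. Buscemi. All entangled quantum states are nonlocal. Phys. Rev. Lett. 108, 2012.
- [CCY26] Z. Chen, B. Cheng, Z. Yu. Non-interactive classical verification of quantum computation in the plain model. arXiv:2612.40447.
- [CKS20] C. Canonne, G. Kamath, T. Steinke. The discrete Gaussian for differential privacy. NeurIPS 2020.
- [DORS08] Y. Dodis, R. Ostrovsky, L. Reyzin, A. Smith. Fuzzy extractors. SIAM J. Comput. 38, 2008.
- [GN96] R. Griffiths, C.-S. Niu. Semiclassical Fourier transform for quantum computation. Phys. Rev. Lett. 76, 1996.
- [GPV08] C. Gentry, C. Peikert, V. Vaikuntanathan. Trapdoors for hard lattices and new cryptographic constructions. STOC 2008.
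- [GV19] A. Gheorghiu, T. Vidick. Computationally-secure and composable remote state preparation. FOCS 2019.
- [HMOY25] M. Hhan, T. Morimae, Y. Okinaka, T. Yamakawa. Proofs of quantum memory. arXiv:2510.04159.
- [KCVY22] G. D. Kahanamoku-Meyer, S. Choi, U. Vazirani, N. Yao. Classically verifiable quantum advantage from a computational Bell test. Nature Physics 18, 2022.
- [KG15] R. Kueng, D. Gross. Qubit stabilizer states are complex projective 3-designs. arXiv:1510.02767.
- [KLVY23] Y. Kalai, A. Lombardi, V. Vaikuntanathan, L. Yang. Quantum advantage from any non-local game. STOC 2023.
- [Mil24] C. A. Miller. Hidden-state proofs of quantumness. arXiv:2410.06368.
- [MP95] S. Massar, S. Popescu. Optimal extraction of information from finite quantum ensembles. Phys. Rev. Lett. 74, 1995.
- [Pei10] C. Peikert. An efficient and parallel Gaussian sampler for lattices. CRYPTO 2010.
- [PRS17] C. Peikert, O. Regev, N. Stephens-Davidowitz. Pseudorandomness of Ring-LWE for any ring and modulus. STOC 2017.
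- [RBL18] D. Rosset, F. Buscemi, Y.-C. Liang. Resource theory of quantum memories and their faithful verification with minimal assumptions. Phys. Rev. X 8, 2018.

## A Mathematical Lemmas

**Lemma A.1.** *Let $\tau$ be an integer with $1\le\tau<q/2$. On $\mathbb Z_q$, put $f_1(x)=\tau^{-1/2}\cos(\pi x/2\tau)$ for $|x|\le\tau$, and $f_1(x)=0$ otherwise. Let $f(g)=\prod_jf_1(g_j)$. Then $\|f\|_2=1$, and for all integer vectors $d$ and $t$,*
$$\Bigl(\sum_g\bigl|f(g+d)\,e^{-2\pi i\,t\cdot g/q}-f(g)\bigr|^2\Bigr)^{1/2}\le\frac{3\|d\|}\tau+\frac{2\pi\tau\|t\|}q.$$

The state with amplitudes $f$ is efficiently preparable, since it is a product of states on polynomially many basis vectors each.

*Proof.* Normalization follows from $\sum_{x=-\tau+1}^{\tau}\cos^2(\pi x/2\tau)=\tau$.

The difference $f_1(x+1)-f_1(x)$ is nonzero at no more than $2\tau$ points, and its absolute value is at most $\pi/(2\tau^{3/2})$. Hence $\|f_1(\cdot+1)-f_1\|_2\le3/\tau$. By the triangle inequality,
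$$u_j:=\|f_1(\cdot+d_j)-f_1\|_2\le3|d_j|/\tau.$$
Since $f_1\ge0$, each overlap $1-u_j^2/2$ lies in $[0,1]$. Therefore
$$\|f(\cdot+d)-f\|_2^2=2-2\prod_j(1-u_j^2/2)\le\sum_ju_j^2\le9\|d\|^2/\tau^2.$$

Under the distribution $f^2$, the coordinates of $g$ are independent, symmetric and bounded by $\tau$. Thus
$$\mathrm E\,\bigl|e^{-2\pi i\,t\cdot g/q}-1\bigr|^2\le(2\pi/q)^2\,\mathrm E(t\cdot g)^2\le(2\pi\tau\|t\|/q)^2.$$
The triangle inequality combines the two bounds. ∎
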